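\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Alexander invariants and Hall invariants]
{Alexander invariants, Hall invariants,\\ and the combinatorics of arrangements}
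\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22, 57M05; Secondary 14F35, 20E07, 52C35}
\keywords{Hall invariant, Alexander invariant, characteristic variety,
local system, intersection lattice, linking number}

\begin{abstract}
We prove that the Alexander invariant of a complex line arrangement is not
determined by the intersection lattice, even with rational or complex
coefficients. Our smallest example is a pair of arrangements of $15$ lines.
Their groups have the same Hall invariants for all finite groups of order
prime to $3$. Yet, for every prime $q\ne 3$, they are told apart by a
metabelian group whose commutator subgroup is a $q$-group. Their first
twisted Betti numbers also differ, for an abelian local system of rank~$3$.
The difference comes from a cross-ratio, attached to a torsion point where
four components of the characteristic variety meet. We also show that
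metabelian Hall invariants recover the linking numbers of an arrangement of
transverse planes in $\R^4$. It follows that they classify the horizontal
arrangements of any number of planes, up to mirror image.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hall invariants}
Let $G$ be a finitely generated group and $\G$ a finite group. The
\emph{Hall invariant} $\delta_\G(G)$ is the number of normal subgroups of $G$
with quotient isomorphic to $\G$. For the metabelian groups
$\Z_q^s\rtimes\Z_p$, Matei and Suciu \cite{MS} expressed these numbers through
torsion points on the characteristic varieties of $G$. They applied the method
to the groups of complex line arrangements, and to the groups of arrangements
of transverse planes in $\R^4$. Each family comes with combinatorial data: the
intersection lattice in the first case, the linking numbers in the second.
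In this paper we compare these data with the metabelian invariants of the group.

\subsection{The Alexander invariant}
Set $H=G/[G,G]$. The \emph{Alexander invariant} of $G$ is the $\Z H$-module
$B(G)=H_1([G,G],\Z)$. Away from the trivial character, its support is the
characteristic variety of $G$. For arrangement groups, this module was
studied by Cohen and Suciu \cite{CS}.

Rybnikov \cite{Ry} showed that the lattice of a line arrangement does not
determine its group. His proof uses a nilpotent quotient, and was recast in
\cite{ACCM} in terms of a truncation of $B(G)$ at the augmentation ideal.
The examples of \cite{AGV} differ in the torsion of their lower central series
quotients. See \cite{Su} for the profinite completions and characteristic
varieties of such pairs. Differences of this kind vanish over $\Q$.
Indeed, arrangement groups are $1$-formal, so the lattice determines their
rational nilpotent quotients, as well as the completion of $B(G)\otimes\Q$ at
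the augmentation ideal \cite{Ko,DPS}. To our knowledge, it was not known
whether the lattice determines $B(G)\otimes\Q$ itself.

\subsection{Lattice-isomorphic arrangements}
We show that it does not. For each $r\ge 2$, we construct in
Section~\ref{sec:glue} arrangements $\A_{r,s}$ of $6r+3$ lines, indexed by
$0\le s\le r/2$, all with the same lattice. Let $G$ and $G'$ be the groups of
two different ones. In Theorems~\ref{thm:main} and \ref{thm:primeto3}, we prove:
\begin{enumerate}
\item The modules $B(G)\otimes\C$ and $B(G')\otimes\C$ are not isomorphic,
however the abelianizations of $G$ and $G'$ are identified.
\item For every prime $q\ne3$, one of $G$, $G'$ has a finite metabelian quotient
$\G$ that the other does not have, where $[\G,\G]$ is a $q$-group and the Sylow
$3$-subgroups of $\G$ are elementary abelian.
\item If $3\nmid|\G|$, then $\delta_\G(G)=\delta_\G(G')$.
\end{enumerate}
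In particular, the difference in (2) is not inherited from any $q$-group.

\subsection{A cross-ratio at a torsion point}
The invariant behind these results lives at a non-trivial character $\rho$.
A two-dimensional component of the characteristic variety through $\rho$
singles out a line in $H^1(G,\C_\rho)$, consisting of the classes that deform
along that component. For the Ceva arrangement, four components meet at a
character of order $3$. The four lines are coplanar, and their cross-ratio is a
primitive sixth root of unity. The lattice does not decide which one.

The ingredients of this computation are known. The four pencils were used by
Zuber \cite{Zu}, and the corresponding $1$-forms span a pencil of foliations
found by Lins Neto \cite{LN}. To turn the cross-ratio into an invariant of the
group, we borrow Rybnikov's idea of gluing an arrangement to a copy of itself,
or of its complex conjugate.

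\subsection{Local systems}
In Theorem~\ref{thm:rank3}, we detect the same difference by a Betti number.
For any isomorphism between the lattices of two of our arrangements, there is a
local system $\mathcal L$ of rank $3$, with abelian monodromy prescribed on the
meridians, such that
\[
\dim H^1(X,\mathcal L)=3 \quad\text{and}\quad \dim H^1(X',\mathcal L)=2 .
\]
Here $X$ and $X'$ are the two complements. We do not settle the well-known
question of whether this can happen in rank~$1$, that is, whether the lattice
determines the characteristic varieties in degree one.

\subsection{Arrangements of planes}
In Section~\ref{sec:planes}, we turn to transverse planes in $\R^4$. Ziegler
\cite{Zi} showed that the linking numbers determine the cohomology ring of the
complement. In Theorem~\ref{thm:planes}, we prove the converse. In fact, the
linking numbers can be recovered, up to the evident sign changes, from the Hall
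invariants for groups of nilpotency class at most $2$ and exponent dividing $8$.
Consequently, these invariants classify the horizontal arrangements of $n$
planes up to rigid isotopy and mirror image, for all $n$. Such a classification
was obtained in \cite{MS1,MS} for $n\le7$, by machine computation of other
invariants.

\section{Deformations of twisted cohomology classes}
\label{sec:germs}

In this section, we attach some linear data to a finitely presented group $G$.
We then check that these data can be read off from the Alexander invariant, and
also from the metabelian Hall invariants.

\subsection{Classes that deform}
The (first) \emph{characteristic variety} of $G$ is
\[
V(G)=\{\rho\in\Hom(G,\C^*)\mid H^1(G,\C_\rho)\ne0\}.
\]
Let $E=\Hom(G,\C)$ be the Lie algebra of the character group. Given a character
$\rho\ne\triv$ and $t\in E$, let $M_k(\rho,t)$ be the ring $\C[\e]/(\e^k)$, with
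$g\in G$ acting as multiplication by $\rho(g)e^{\e t(g)}$. Set
\[
\Lambda(\rho,t)=\bigcap_{k\ge1}
\im\big(H^1(G,M_k(\rho,t))\to H^1(G,\C_\rho)\big).
\]

\begin{lemma}
\label{lem:deform}
For all small complex numbers $\e\ne0$, we have
$\dim\Lambda(\rho,t)=\dim H^1(G,\C_{\rho e^{\e t}})$.
\end{lemma}

\begin{proof}
Take a presentation with $\ell$ generators, and let $A(\e)$ be its Alexander
matrix, evaluated at $\rho e^{\e t}$. Cocycles with values in $M_k(\rho,t)$ are
the solutions of $A(\e)u\equiv0\bmod\e^k$. Put $A(\e)$ in Smith normal form over
the ring of convergent power series, and let $m$ be its rank. Then the vectors in
$\C^\ell$ that extend to solutions for every $k$ form a space of dimension
$\ell-m$. This is also the dimension of the space of cocycles for small $\e\ne0$.
Since $\rho\ne\triv$, the coboundaries form a line in both spaces.
\end{proof}

\begin{definition}
\label{def:germ}
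Let $\mu_3$ be the group of cube roots of unity. A \emph{germ equivalence} from
$G$ to $G'$ consists of a group isomorphism
$\phi\colon\Hom(G,\mu_3)\to\Hom(G',\mu_3)$, a linear isomorphism
$\psi\colon E\to E'$, and, for each $\rho\ne\triv$ in $\Hom(G,\mu_3)$, a linear
isomorphism $H^1(G,\C_\rho)\to H^1(G',\C_{\phi\rho})$ that carries
$\Lambda(\rho,t)$ onto $\Lambda(\phi\rho,\psi t)$ for all $t\in E$.
\end{definition}

\subsection{Two sources of germ equivalences}
We say that $G$ and $G'$ have \emph{isomorphic complex Alexander invariants} if
there is an isomorphism $H\cong H'$ of their abelianizations under which
$B(G)\otimes\C$ and $B(G')\otimes\C$ are isomorphic $\C H$-modules.

For a prime $q\ne3$, let $\mathfrak M_q$ be the class of finite groups $\G$ such
that $[\G,\G]$ is an abelian $q$-group, and $\G/[\G,\G]$ is the product of a
$q$-group and an elementary abelian $3$-group. This class is closed under
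subgroups, quotients and finite products.

\begin{prop}
\label{prop:sources}
There is a germ equivalence from $G$ to $G'$ in each of the following cases:
\begin{enumerate}
\item $G$ and $G'$ have isomorphic complex Alexander invariants.
\item For some prime $q\ne3$, the groups $G$ and $G'$ have the same quotients in
$\mathfrak M_q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $M=M_k(\rho,t)$. Since $\rho\ne\triv$, there is $h\in H$ such that
$h-1$ acts invertibly on $M$. Hence $H^*(H,M)=0$. The inflation--restriction
sequence gives an isomorphism $H^1(G,M)\cong\Hom_{\C H}(B(G)\otimes\C,M)$,
natural in $M$. The claim follows.

(2) Let $\widehat G$ and $\widehat G'$ be the pro-$\mathfrak M_q$ completions.
These are finitely generated profinite groups with the same finite quotients,
so they are isomorphic \cite[Theorem~3.2.7]{RZ}. Definition~\ref{def:germ} is
purely algebraic, so we may replace $\C$ by the isomorphic field
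$\overline{\Q}_q$. Each $\rho\in\Hom(G,\mu_3)$ and each $t\in E$ then extends
uniquely to a continuous homomorphism on $\widehat G$. It suffices to show that
each cocycle $c\colon G\to M_k(\rho,t)$ extends continuously as well.

View $c$ as a homomorphism to the affine group of $\overline{\Q}_q[\e]/(\e^k)$.
As $G$ is finitely generated, all coefficients involved lie in a finite extension
of $\Q_q(\mu_3)$. Let $\mathcal O$ be its ring of integers, and put
$S=\mathcal O[\e]/(\e^k)$. After rescaling $\e$ and $c$ by powers of $q$, the
image lies in $S\rtimes(\mu_3\times(1+\e S))$. This is a pro-$\mathfrak M_q$
group, so the homomorphism extends to $\widehat G$.
\end{proof}

\section{The Ceva arrangement}
\label{sec:ceva}

We now compute the spaces $\Lambda(\rho,t)$ at a special character of one
arrangement of nine lines.

\subsection{Pencils}
Let $\A$ be an arrangement of lines in $\CP^2$, with complement $X$ and group
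$G$. By evaluating on meridians, we identify $E$ with the space of functions
$\A\to\C$ of sum zero. In the same way, we write $\Hom(G,\mu_3)$ additively, as
the space of functions $\A\to\F_3$ of sum zero. The indicator function of a line
$u$ is denoted by $[u]$.

A \emph{pencil} on $X$ is a surjective morphism
$f\colon X\to C=\CP^1\setminus\{k\text{ points}\}$ with connected generic fiber.
It is surjective on fundamental groups, and defines a subtorus
$W_f=f^*\Hom(\pi_1(C),\C^*)$. We will use the following result.

\begin{theorem}[Arapura \cite{Ar}; see also \cite{Di,ACM}]
\label{thm:arapura}
Every positive-dimensional component of $V(G)$ is a translate of $W_f$, for some
pencil $f$. If $k\ge3$, then $W_f$ is a component, of dimension $k-1$, and
$\dim H^1(G,\C_\rho)=k-2$ for all but finitely many $\rho\in W_f$. If, in
addition, $f$ has no multiple fibers, then no other translate of $W_f$ is a
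component.
\end{theorem}

For a component $W$, let $T_W\subset E$ be its tangent space.

\begin{cor}
\label{cor:cone}
Let $\rho\in V(G)$ be a non-trivial character.
\begin{enumerate}
\item The cone $\{t\in E\mid\Lambda(\rho,t)\ne0\}$ is the union of the spaces
$T_W$, over all components $W$ through $\rho$.
\item If $f$ is a pencil with $k=3$, $\rho\in W_f$, and $0\ne t\in T_{W_f}$, then
$\Lambda(\rho,t)$ is the line $f^*H^1(C,\C_\rho)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:deform}, since the components are translated
subtori. In (2), the same lemma gives $\dim\Lambda(\rho,t)=1$. As $\pi_1(C)$ is
free, every class on $C$ deforms, so $\Lambda(\rho,t)$ contains the stated line.
\end{proof}

\subsection{Four nets}
Put $\omega=e^{2\pi i/3}$. The \emph{Ceva arrangement} $\CC$ is defined by
\[
Q=(x^3-y^3)(y^3-z^3)(z^3-x^3).
\]
Label the lines $x=\omega^ay$, $y=\omega^az$, $z=\omega^ax$ by the points
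$(0,a)$, $(1,a)$, $(2,a)$ of $\F_3^2$. Three lines are concurrent precisely when
their labels form an affine line. Thus $\CC$ has twelve triple points, and no
other intersection points.

Each of the four directions $d$ in $\F_3^2$ divides $\CC$ into three triples of
lines. We will see below that the three corresponding cubics are linearly
dependent. They span a pencil with nine distinct base points, and so define
$f_d\colon X\to\CP^1\setminus\{3\text{ points}\}$. We call $W_d=W_{f_d}$ a
\emph{net torus}. Its tangent space $T_d$ consists of the functions of sum zero
that are constant along direction $d$. Fourier analysis on $\F_3^2$ gives
\begin{equation}
\label{eq:fourier}
E=\bigoplus_d T_d,
\end{equation}
where the projection to $T_d$ is averaging along $d$.

Let $\chi$ be the character that sends every meridian to $\omega$. It lies on all
four net tori. For $\rho=\chi^{\pm1}$, let
$\Lambda_d(\rho)=f_d^*H^1(C,\C_\rho)$.

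\begin{prop}
\label{prop:cross}
The four lines $\Lambda_d(\rho)$ are distinct and coplanar. Their cross-ratio, in
any order, is a primitive sixth root of unity. It is inverted by each of the
following operations:
\begin{enumerate}
\item reordering the four directions by an odd permutation;
\item replacing $\rho$ by $\rho^{-1}$;
\item replacing each line of $\CC$ by its complex conjugate, keeping its label.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F=\{Q=1\}\subset\C^3$ be the Milnor fiber, a $9$-fold cyclic cover of $X$.
Suitably scaled, the three cubics of direction $d$ define a map from $F$ to the
curve $\{u+v+w=0,\ uvw=1\}$. This curve is a triple cover of $C$, and a punctured
elliptic curve, with holomorphic differential $u\,dv-v\,du$. The pull-back of
this differential is a multiple of $\theta_d=P\,dP'-P'dP$, where $P,P'$ is any
basis of the pencil.

To compute $\theta_d$, introduce the forms
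\begin{align*}
\alpha&=x^2(y^3-z^3)\,dx+y^2(z^3-x^3)\,dy+z^2(x^3-y^3)\,dz,\\
\beta&=yz(y^3-z^3)\,dx+zx(z^3-x^3)\,dy+xy(x^3-y^3)\,dz.
\end{align*}
For $d=(0,1)$, take $P=x^3-y^3$ and $P'=y^3-z^3$. Then $\theta_d=-3\alpha$.
For $d=(1,0)$, the three cubics are
\[
(x-\omega^jy)(y-\omega^jz)(z-\omega^jx)=-\omega^jP+\omega^{2j}P',
\]
where $P=x^2y+y^2z+z^2x$ and $P'=xy^2+yz^2+zx^2$. Expanding, we find
$\theta_d=\beta-\alpha$. The pencil of direction $(1,k)$ is obtained from this
one by the substitution $x\mapsto\omega^kx$. Hence, up to scalars, the four forms
are
\begin{equation}
\label{eq:forms}
\alpha,\qquad \alpha-\beta,\qquad \alpha-\omega\beta,\qquad\alpha-\omega^2\beta.
\end{equation}

All four are homogeneous of degree $6$. So their classes lie in a single
eigenspace of the deck group, namely $H^1(X,\C_{\chi_0})$, where $\chi_0$ is one
of $\chi^{\pm1}$. They span the four lines $\Lambda_d(\chi_0)$. The forms
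\eqref{eq:forms} extend holomorphically to a smooth compactification of $F$, and
such forms inject into $H^1(F,\C)$. Also, $\alpha$ and $\beta$ remain independent
on $F$, as they are homogeneous and vanish on the Euler field. The cross-ratio of
the lines $\Lambda_d(\chi_0)$ is therefore that of $0,1,\omega,\omega^2$. This is
a primitive sixth root of unity, and odd permutations invert it.

Conjugation of coefficients is antilinear, and takes $\Lambda_d(\rho)$ to
$\Lambda_d(\rho^{-1})$. This proves the assertions for $\chi_0^{-1}$, and also (2).
Finally, conjugation of $\CP^2$ is a homeomorphism between the two complements in
(3). It respects the labels and the pencils, and inverts the meridians. Thus (3)
follows from (2).
\end{proof}

\section{Gluing along a triangle}
\label{sec:glue}

In this section, we construct our arrangements, and find the components of
dimension at least $2$ of their characteristic varieties.

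\subsection{The construction}
Choose three non-concurrent lines $\ell_1,\ell_2,\ell_3$ of $\CC$. We call them
the \emph{sides}, and their intersection points the \emph{vertices}. For
$\{i,j,k\}=\{1,2,3\}$, let $c_i$ be the third line through the vertex
$v_i=\ell_j\cap\ell_k$, and let $e_i$ be the third line through
$\ell_i\cap c_i$. The twelve triple points are
\[
\ell_j\ell_kc_i,\qquad \ell_ic_ie_i,\qquad \ell_ie_je_k,\qquad c_jc_ke_i.
\]
Choose coordinates in which the sides are $x,y,z$, and $e_1=x+y+z$. The listed
incidences then force
\begin{equation}
\label{eq:ceva}
\begin{aligned}
c_1&=y+z,& c_2&=x+\zeta z,& c_3&=x+\zeta^{-1}y,\\
e_1&=x+y+z,\quad& e_2&=x+y+\zeta z,\quad& e_3&=x+\zeta^{-1}y+z,
\end{aligned}
\end{equation}
where $\zeta^2-\zeta+1=0$. Call this labeled arrangement $\CC(\zeta)$. The two
values of $\zeta$ give complex conjugate arrangements. Both are projectively
equivalent to $\CC$ as unlabeled arrangements, since $Q$ has real coefficients.

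\begin{definition}
Fix $\zeta=e^{\pi i/3}$, and integers $r\ge2$ and $0\le s\le r/2$. For generic
diagonal matrices $g_1,\dots,g_r$, set
\[
\A_{r,s}=\CC_1\cup\dots\cup\CC_r,\qquad
\CC_i=\begin{cases}g_i\,\CC(\zeta^{-1})&\text{if } i\le s,\\
g_i\,\CC(\zeta)&\text{if } i>s.\end{cases}
\]
\end{definition}

The copies $\CC_i$ share the three sides, so $\A_{r,s}$ has $6r+3$ lines. Under
the diagonal torus, the orbit of a point other than a vertex is contained in no
line other than a side. Hence, for $(g_i)$ in a non-empty Zariski open set, the
intersection points of $\A_{r,s}$ are as follows:
\begin{itemize}
\item the three vertices, of multiplicity $r+2$;
\item the nine other triple points of each copy;
\item double points, each formed by non-side lines from two different copies.
\end{itemize}
This is what we mean by generic. In particular, the lattice of $\A_{r,s}$ does
not depend on $s$. By Randell's isotopy theorem \cite{Ra}, the group $G_{r,s}$ of
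$\A_{r,s}$ does not depend on the choice of the $g_i$.

Projection from a point $p$ of multiplicity at least $3$ is a pencil. Its torus
$W_p$, called a \emph{local torus}, consists of the characters supported on the
lines through $p$. The argument below is an instance of the theory of multinets
of Falk and Yuzvinsky \cite{FY}.

\begin{prop}
\label{prop:components}
The components of $V(G_{r,s})$ of dimension at least $2$ are the local tori, and
the $4r$ net tori $W_{i,d}$ of the copies $\CC_i$.
\end{prop}

\begin{proof}
The pencils of lines and of cubics just described have only reduced fibers. By
Theorem~\ref{thm:arapura}, it is enough to show that there is no other pencil $f$
with $k\ge3$. Extend $f$ to a pencil of plane curves. The $k$ omitted fibers are
unions of lines of $\A_{r,s}$, which we call \emph{blocks}. A point on two blocks
is a base point, and so lies on all of them. Thus every base point has
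multiplicity at least $3$ in $\A_{r,s}$.

If there is only one base point, then all lines of the blocks pass through it,
and $f$ is the projection from that point. Assume there are at least two.

Suppose all base points are vertices, and let $v,v'$ be two of them. Some
non-side line $c$ through $v$ belongs to a block. Some line through $v'$, other
than the side $vv'$, belongs to a different block. These two lines meet in a base
point other than $v$. But $c$ contains no other vertex, a contradiction.

So some base point $p$ is a triple point of a copy $\CC_i$, and not a vertex.
Then $k=3$, and the three lines through $p$ lie in different blocks. We claim
that the blocks are contained in $\CC_i$. Suppose a block contains a non-side
line $L$ of another copy. Then $L$ meets two of the lines through $p$ in base
points. At most one of these two lines is a side, and $L$ meets a non-side line
of $\CC_i$ in a point of multiplicity at least $3$ only at a vertex. It follows
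that $L$ is the line $c_j$ of its copy, for some $j$, and that the two lines are
$c_j\in\CC_i$ and $\ell_j$. Hence $L\cap\ell_j$ is a base point. The third line
through it, the line $e_j$ of the copy of $L$, then belongs to a block. This
contradicts what we have just shown about such lines, and proves the claim.

Now use the labels in $\F_3^2$. If $u$ and $v$ lie in different blocks, then
$-u-v$ lies in the third one. Starting from the three lines through $p$ and one
further line, this rule assigns all nine lines to blocks. The blocks must then be
the level sets of an affine function. At each base point, the three fibers have
the same multiplicity, because their lowest-order terms are linearly dependent.
So all nine lines occur with the same multiplicity. This multiplicity is $1$,
since the generic fiber is connected. Thus $f$ is one of the four pencils $f_d$
of $\CC_i$.
\end{proof}

\section{Alexander invariants and Hall invariants}
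\label{sec:main}

We now extract the number $s$ from the group $G_{r,s}$.

\subsection{Orientations of the copies}
Let $\chi_i$ be the character equal to $\chi$ on $\CC_i$, and trivial on the
other meridians. For $\{j,k,l\}=\{1,2,3\}$, let $d_j$ be the direction of
$\ell_k-\ell_l$ in $\F_3^2$, and let $d_4$ be the remaining direction. By
Corollary~\ref{cor:cone}, the tori $W_{i,d_1},\dots,W_{i,d_4}$ single out four
lines in $H^1(G_{r,s},\C_{\chi_i})$. These are pulled back injectively from the
complement of $\CC_i$. Write their cross-ratio as $\zeta^{o_i}$, with
$o_i=\pm1$. By Proposition~\ref{prop:cross}(3),
\begin{equation}
\label{eq:orient}
|o_1+\dots+o_r|=r-2s.
\end{equation}

\begin{prop}
\label{prop:key}
If there is a germ equivalence from $G_{r,s}$ to $G_{r,s'}$, then $s=s'$.
\end{prop}

\begin{proof}
Let $\phi$ and $\psi$ be as in Definition~\ref{def:germ}. For a component $W$ of
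dimension at least $2$, let $W[3]$ be its $3$-torsion subgroup. Consider the
pairs $(\rho,T)$, where $\rho$ has order $3$, and $T$ is a maximal linear
subspace, of dimension at least $2$, of the cone in
Corollary~\ref{cor:cone}(1). By Proposition~\ref{prop:components}, these are
exactly the pairs $(\rho,T_W)$ with $\triv\ne\rho\in W[3]$. Hence there is a
bijection $W\mapsto W'$ between the components of dimension at least $2$, with
\[
\psi(T_W)=T_{W'}\quad\text{and}\quad\phi(W[3])=W'[3].
\]

\emph{Step 1: the triangle.}
Let $u,v,w$ be non-concurrent lines in one copy, and put $p=u\cap v$,
$p'=u\cap w$, $p''=v\cap w$. The only lines through $p$ that also contain $p'$ or
$p''$ are $u$ and $v$. Therefore,
\begin{equation}
\label{eq:triangle}
\begin{aligned}
T_{W_p}\cap(T_{W_{p'}}+T_{W_{p''}})&=\C\cdot([u]-[v]),\\
W_p[3]\cap(W_{p'}[3]+W_{p''}[3])&=\F_3\cdot([u]-[v]).
\end{aligned}
\end{equation}
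The local tori at the vertices are the only components of dimension greater than
$2$. So our bijection permutes them, by some $\pi\in S_3$. Apply
\eqref{eq:triangle} to the sides. The three differences $[\ell_1]-[\ell_2]$,
$[\ell_2]-[\ell_3]$, $[\ell_3]-[\ell_1]$ add up to zero, and any two are
independent. We get constants $c\in\C^*$ and $\kappa=\pm1$ such that, for all
$j,k$,
\begin{equation}
\label{eq:sides}
\begin{aligned}
\psi([\ell_j]-[\ell_k])&=c\,([\ell_{\pi j}]-[\ell_{\pi k}]),\\
\phi([\ell_j]-[\ell_k])&=\kappa\,([\ell_{\pi j}]-[\ell_{\pi k}]).
\end{aligned}
\end{equation}

\emph{Step 2: the copies.}
Two local tori meet only in $\triv$. A non-trivial character in a net torus is
supported on at least six lines of one copy. So it lies in no local torus, and in
no net torus of another copy. If it lies in two net tori of $\CC_i$, then it is
constant on $\CC_i$, and equals $\chi_i^{\pm1}$. Hence there is a permutation
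$i\mapsto i'$ such that $\phi(\chi_i)=\chi_{i'}^{\pm1}$, and the net tori of
$\CC_i$ correspond to those of $\CC'_{i'}\subset\A_{r,s'}$.

\emph{Step 3: the nets.}
Fix $i$, and let $\gamma\colon\CC_i\to\CC'_{i'}$ be the affine bijection of
labels that extends $\pi$. It takes $d_j$ to $d_{\pi j}$ for $j\le3$, and fixes
$d_4$. Let $E_i\subset E$ be the space of functions supported on $\CC_i$. By
\eqref{eq:fourier} and Step 2, the map $\psi_0=c^{-1}\gamma^{-1}\psi$ is an
automorphism of $E_i$ that permutes the summands $T_d$. We claim it is the
identity.

By \eqref{eq:sides}, it fixes each $[\ell_k]-[\ell_l]$. The projection of this
vector to $T_d$ vanishes only for $d=d_j$. Hence $\psi_0$ preserves each $T_d$.
The projections of these vectors span $T_{d_4}$, so $\psi_0$ is the identity on
$T_{d_4}$. Next, $\psi_0$ preserves the plane $E_i\cap T_{W_{v_j}}$, which
projects isomorphically onto $T_d$ for every $d\ne d_j$. Taking $d=d_4$, we see
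that $\psi_0$ is the identity on this plane. It is then the identity on $T_d$ for
all $d\ne d_j$. As $j\le 3$ is arbitrary, the claim follows.

\emph{Step 4: the sign.}
By Step 3, the local torus $W_p$ corresponds to $W_{\gamma p}$, for every
intersection point $p$ of $\CC_i$. By \eqref{eq:triangle}, we have
$\phi([u]-[v])=\pm([\gamma u]-[\gamma v])$ for all $u\ne v$ in $\CC_i$. The sign
is the same for the three pairs in a non-concurrent triple. So it is the same for
all pairs, and equals $\kappa$ by \eqref{eq:sides}. Over $\F_3$ we have
$\chi_i=\sum_{u\in\CC_i}([u]-[\ell_1])$. Therefore
$\phi(\chi_i)=\chi_{i'}^{\kappa}$, with $\kappa$ independent of $i$.

\emph{Step 5: the cross-ratios.}
The germ equivalence carries the four lines at $\chi_i$ linearly onto the four
lines at $\chi_{i'}^\kappa$, permuting the directions by $\pi$. By
Proposition~\ref{prop:cross}, we get $o_i=\kappa\sgn(\pi)\,o'_{i'}$ for every
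$i$. Now \eqref{eq:orient} gives $s=s'$.
\end{proof}

Combining Propositions~\ref{prop:sources} and \ref{prop:key}, we obtain our main
result.

\begin{theorem}
\label{thm:main}
Let $r\ge2$ and $0\le s<s'\le r/2$. The arrangements $\A_{r,s}$ and $\A_{r,s'}$
have isomorphic intersection lattices. Nevertheless:
\begin{enumerate}
\item Their complex, and hence their rational, Alexander invariants are not
isomorphic.
\item For every prime $q\ne3$, there is a group $\G\in\mathfrak M_q$ such that
exactly one of $\delta_\G(G_{r,s})$ and $\delta_\G(G_{r,s'})$ vanishes.
\end{enumerate}
\end{theorem}

Thus a single lattice can carry arbitrarily many rational Alexander invariants.
The prime $3$ cannot be removed from part (2).

\begin{theorem}
\label{thm:primeto3}
If the order of $\G$ is prime to $3$, then $\delta_\G(G_{r,s})$ does not depend
on $s$.
\end{theorem}

\begin{proof}
In characteristic $3$, both roots of $\zeta^2-\zeta+1$ equal $-1$. The sides and
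the lines \eqref{eq:ceva} then become the nine lines of $\mathbb P^2(\F_3)$ that
miss the point $(1:-1:-1)$. These have the same lattice as $\CC$.

Let $\mathcal O$ be the ring of integers in a finite extension of $\Q_3(\zeta)$.
If its residue field is large enough, we may choose diagonal matrices
$g_i\in\GL_3(\mathcal O)$ with generic reductions. Then $\A_{r,s}$ is defined over
$\mathcal O$. Its special fiber has the same lattice as its generic fiber, and
does not depend on $s$. Blowing up the multiple points, which are disjoint
sections, gives a smooth proper $\mathcal O$-scheme with a relative normal
crossing divisor. By Grothendieck's specialization theorem
\cite[Exp.~XIII, Cor.~2.9]{SGA}, the geometric fundamental groups of the two
fibers of the complement have isomorphic maximal prime-to-$3$ quotients. Hence the
prime-to-$3$ completion of $G_{r,s}$ does not depend on $s$.
\end{proof}

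\section{Local systems of rank three}
\label{sec:rank3}

We now express the cross-ratio through a twisted Betti number. Return to the Ceva
arrangement, and to the character $\chi_0$ from the proof of
Proposition~\ref{prop:cross}. The space $Z=H^1(X,\C_{\chi_0})$ has dimension $2$,
see \cite{BDS,PS}. So it is spanned by $\alpha$ and $\beta$. Write
$\Lambda_d=\Lambda_d(\chi_0)$.

\begin{lemma}
\label{lem:cup}
Let $0\ne t_d\in T_d$ and $\eta_d\in Z$, for each direction $d$. Then
$\sum_d t_d\cup\eta_d=0$ if and only if $\eta_d\in\Lambda_d$ for all $d$.
\end{lemma}

\begin{proof}
The class $t_d$ is represented by a logarithmic form $L_d\theta_d/Q$, where $L_d$
is a non-zero cubic in the pencil of direction $d$. We have
$\theta_d\wedge\eta_d=k_d\,\alpha\wedge\beta$, where the constant $k_d$ vanishes
precisely when $\eta_d\in\Lambda_d$. Hence the sum is represented on $F$ by the
logarithmic $2$-form $(\sum_dk_dL_d)\,\alpha\wedge\beta$. Logarithmic forms inject
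into cohomology \cite[Cor.~3.2.13]{De}, and $\alpha\wedge\beta\ne0$ on $F$. So the
sum vanishes if and only if $\sum_dk_dL_d=0$.

It remains to note that the four pencils are linearly independent spaces of
cubics. The first involves only $x^3,y^3,z^3$. The other three are obtained from
$x^2y+y^2z+z^2x$ and $xy^2+yz^2+zx^2$ by the substitutions $x\mapsto\omega^kx$,
and Vandermonde's determinant applies.
\end{proof}

\begin{theorem}
\label{thm:rank3}
Let $X$ and $X'$ be the complements of $\A_{r,s}$ and $\A_{r,s'}$, with
$s\ne s'$. Identify $H_1(X)$ with $H_1(X')$ by means of any isomorphism of
intersection lattices. Then there is a representation
$\mathcal L\colon H_1(X)\to\GL_3(\C)$ with $\dim H^1(X,\mathcal L)=3$ and
$\dim H^1(X',\mathcal L)=2$.
\end{theorem}

\begin{proof}
The lattice isomorphism permutes the vertices, say by $\pi$. It takes copies to
copies, since the non-side lines of a copy are connected through triple points.
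By \eqref{eq:orient}, there is a copy $\CC_i$, with image $\CC'_{i'}$, such that
$o_i\ne\sgn(\pi)\,o'_{i'}$. Identify these two copies by the lattice isomorphism.
Then the lines $\Lambda_d\subset Z$ and $\Lambda'_d\subset Z'$ have different
cross-ratios.

Choose coordinates on $Z$, generators $(a_d,b_d)$ of the lines $\Lambda_d$, and
non-zero vectors $t_d\in T_d$. Put $u=\sum a_dt_d$ and $v=\sum b_dt_d$, and define
a representation of the first homology of the complement of $\CC_i$ by
\[
\mathcal L=\chi_0\cdot\begin{pmatrix}1&u&v\\0&1&0\\0&0&1\end{pmatrix}.
\]
The extension $0\to\C_{\chi_0}\to\mathcal L\to\C_{\chi_0}^2\to0$ shows that
$\dim H^1(\mathcal L)=2+\dim K$. Here $K$ is the space of pairs
$(\eta,\eta')\in Z^2$ such that
\[
u\cup\eta+v\cup\eta'=\sum_d t_d\cup(a_d\eta+b_d\eta')=0.
\]
By Lemma~\ref{lem:cup}, $K$ is the space of linear maps $\C^2\to Z$ that send
each $(a_d,b_d)$ into $\Lambda_d$. It has dimension $1$. For $\CC'_{i'}$, we get
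the linear maps $\C^2\to Z'$ that send each $(a_d,b_d)$ into $\Lambda'_d$. A
non-zero map of this kind would be invertible, since the four lines are distinct.
It would then preserve the cross-ratio. So there is none.

Finally, pull $\mathcal L$ back to $X$ and $X'$. Each additional line crosses a
line of the chosen copy at a double point. So it has a meridian $m$, acting
trivially, that commutes with an element $g$ for which $\mathcal L(g)-1$ is
invertible. Any cocycle $c$ satisfies $(\mathcal L(g)-1)c(m)=0$, and thus vanishes
on $m$ and its conjugates. Hence the additional lines do not change $H^1$.
\end{proof}

\section{Arrangements of transverse planes in $\R^4$}
\label{sec:planes}

In this last section, $\A$ is an arrangement of $n$ pairwise transverse, oriented
planes through the origin of $\R^4$, with complement $X$ and group $G$. The planes
cut out a link in $S^3$, with linking numbers $l_{ij}=\pm1$.

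\subsection{Linking numbers}
Let $m_1,\dots,m_n$ be the meridian basis of $H$. Let $J\subset\bw^2H$ be spanned
by the elements $m_i\wedge\sum_{j\ne i}l_{ij}m_j$. This is a direct summand of
rank $n-1$. The group $N=G/[G,[G,G]]$ is the quotient of the free nilpotent group
of class $2$ by its central subgroup $J$. Moreover, $H_2(X)=J$, the higher
homology vanishes, and the cup product is dual to the inclusion
$J\subset\bw^2H$. See \cite{Zi,MS2}.

A \emph{rigid isotopy} is a deformation through such arrangements. We call $\A$
\emph{horizontal} if it is rigidly isotopic to an arrangement of planes
$z=a_iw+b_i\bar w$ in $\C^2$, with $a_i,b_i$ real.

\begin{theorem}
\label{thm:planes}
For two arrangements $\A,\A'$ of transverse planes in $\R^4$, the following are
equivalent:
\begin{enumerate}
\item $\delta_\G(G)=\delta_\G(G')$, for all finite groups $\G$ of nilpotency class
at most $2$ and exponent dividing $8$.
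\item The rings $H^*(X,\Z)$ and $H^*(X',\Z)$ are isomorphic.
\item After renumbering, $l'_{ij}=\kappa\kappa_i\kappa_jl_{ij}$ for some signs
$\kappa,\kappa_1,\dots,\kappa_n$.
\end{enumerate}
If $\A$ and $\A'$ are horizontal, these conditions hold if and only if $\A'$ is
rigidly isotopic to $\A$ or to its mirror image.
\end{theorem}

Modulo $2$, the module $J$ does not depend on the linking numbers. We will recover
them from $J$ modulo $4$, by means of a lemma on graphs.

\subsection{The quadratic map of a graph}
Consider a graph on $n\ge3$ vertices, with adjacency matrix $(a_{ij})$ over
$\F_2$. Let $U$ be the $\F_2$-vector space with generators $u_1,\dots,u_n$ and the
single relation $\sum u_i=0$. Define a linear map $\partial\colon U\to\bw^2U$ and
a quadratic map $\nu\colon U\to\bw^3U$ by
\[
\partial u_i=\sum_ja_{ij}\,u_i\wedge u_j,\qquad \nu(u)=u\wedge\partial u.
\]
The maps $u\mapsto\partial u+u\wedge w$, for $w\in U$, will be called the
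\emph{representatives} of $\partial$. They all give the same $\nu$.
\emph{Switching} the graph, that is, replacing $a_{ij}$ by $a_{ij}+s_i+s_j$,
replaces $\partial$ by another representative.

A \emph{frame} is a set of $n$ zeros of $\nu$ that span $U$ and add up to zero.
For example, $\Phi=\{u_1,\dots,u_n\}$ is a frame. A transvection
$\tau(u)=u+\varphi(u)e$, with $\varphi(e)=0$, is \emph{special} if some
representative satisfies $\partial e=0$ and $\partial U\subset\bw^2\ker\varphi$.
In that case $\partial\tau=\partial=(\bw^2\tau)\partial$, so
$\nu\tau=(\bw^3\tau)\nu$.

\begin{lemma}
\label{lem:frames}
Every frame $\Phi'$ is the image of $\Phi$ under a product of special
transvections, each of which fixes $\Phi\cap\Phi'$ pointwise.
\end{lemma}

\begin{proof}
We use induction on $n$. Switch so that the vertex $n$ is isolated, and let
$\Delta$ be the graph on the other vertices. For a set $S$ of vertices of
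$\Delta$, put $u_S=\sum_{i\in S}u_i$. Then
$\partial u_S=\sum_{k\notin S}(\sum_{i\in S}a_{ik}u_i)\wedge u_k$. So
$\nu(u_S)=0$ if and only if $S$ is a \emph{module}: each vertex of $\Delta$
outside $S$ is adjacent to all of $S$ or to none of it. By Gallai's decomposition
theorem \cite{Ga}, one of the following three cases occurs.

(i) \emph{The graph $\Delta$ is complete or has no edges.} Then $0$ is a
representative, so all transvections are special. Any bijection $\Phi\to\Phi'$
extends to a linear automorphism. Over $\F_2$, the pointwise stabilizer of a
subspace is generated by the transvections it contains. The assertion follows.

(ii) \emph{The only non-empty modules are the singletons and $\Delta$ itself.}
Then $\Phi'=\Phi$.

(iii) \emph{There is a module $S$, with $2\le|S|\le n-2$, such that every module
contains $S$, is contained in $S$, or is disjoint from $S$.} Let $U_1$ be spanned
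by the $u_i$ with $i\in S$, and $U_2$ by the remaining $u_i$. Then
$U_1\cap U_2=\{0,u_S\}$, and every zero of $\nu$ lies in $U_1\cup U_2$. Switch
again, so that no edge leaves $S$. Then $\partial u_S=0$ and
$\partial U_k\subset\bw^2U_k$. Each pair $(U_k,\partial)$ comes from a smaller
graph, in which $u_S$ corresponds to an isolated vertex.

Divide $\Phi'$ into $\Phi'_1=\Phi'\setminus U_2$ and $\Phi'_2=\Phi'\cap U_2$. Both
parts are non-empty, and proper subsets of a frame are independent. So both parts
add up to $u_S$. Since $\dim U_1+\dim U_2=n$, they are bases of $U_1$ and $U_2$.
Thus $\Phi'_k\cup\{u_S\}$ is a frame of $U_k$. By induction, it is obtained from
the standard frame of $U_k$ by special transvections that fix the common
elements, among them $u_S$.

It remains to extend such a transvection of $U_1$, say, to $U$. Extend $\varphi$
by zero on $U_2$; this is possible, as $\varphi(u_S)=0$. Let
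$u\mapsto\partial u+u\wedge w$, with $w\in U_1$, be the representative showing
that the transvection is special. From $u_S\wedge w\in\bw^2\ker\varphi$, we get
$\varphi(w)=0$. The same formula therefore maps $U_2$ into $\bw^2\ker\varphi$. So
the extension is special, and it fixes $U_2$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
If (3) holds, then $m_i\mapsto\kappa_im'_i$ takes $J$ to $J'$, which gives (1) and
(2). Conversely, we claim that each of (1) and (2) yields an isomorphism
\begin{equation}
\label{eq:mod4}
h\colon H/4H\to H'/4H'\quad\text{with}\quad(\bw^2h)(J/4J)=J'/4J'.
\end{equation}
For (2), this is clear. For (1), let $N^8$ be the subgroup of $N$ generated by
eighth powers. Then $N/N^8$ and $N'/N'^8$ are finite, and each is a quotient of
the other, so they are isomorphic. The identity $(xy)^8=x^8y^8[y,x]^{28}$ shows
that $N/N^8$ has abelianization $H/8H$ and commutator subgroup
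$(\bw^2H/J)\otimes\Z_4$. This proves the claim.

Assume \eqref{eq:mod4}. If $n\le3$, then (3) holds automatically, so let $n\ge4$.
Write $l_{ij}=1-2a_{ij}$ and $\sigma=\sum m_i$, and define
$Dm_i=\sum_{j\ne i}a_{ij}m_i\wedge m_j$. Then $J$ consists of the elements
$y\wedge\sigma-2Dy$, for $y\in H$. Modulo $2$ we have $J=H\wedge\sigma$, so
$h\sigma=\sigma'+2w$ for some $w$. Apply $\bw^2h$ to $y\wedge\sigma-2Dy$, and
subtract $hy\wedge\sigma'-2D'hy$. We find that
\[
2\big(hy\wedge w-(\bw^2h)Dy+D'hy\big)\in J'/4J'.
\]
As $J'$ is a direct summand, the expression in parentheses lies in
$H'\wedge\sigma'$ modulo $2$. Now pass to $U=H/(2H+\Z\sigma)$, where $D$ induces
the map $\partial$ of the graph $(a_{ij})$. We obtain an isomorphism
$h\colon U\to U'$ with $\nu'h=(\bw^3h)\nu$. The preimage of the standard frame of
$U'$ is a frame of $U$. By Lemma~\ref{lem:frames}, we may modify $h$ and renumber
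so that $hu_i=u'_i$ for all $i$.

We have $\nu(u_i+u_j)=u_i\wedge u_j\wedge\sum_k(a_{ik}+a_{jk})u_k$. This element
determines $a_{ik}+a_{jk}+a_{il}+a_{jl}$, for distinct $i,j,k,l$. So the signs
$\epsilon_{ij}=l_{ij}l'_{ij}$ satisfy
$\epsilon_{ik}\epsilon_{jk}=\epsilon_{il}\epsilon_{jl}$. Hence the product
$\epsilon_{ij}\epsilon_{jk}\epsilon_{ki}$ has the same value $\kappa$ on all
triples. Taking $\kappa_1=1$ and $\kappa_i=\kappa\epsilon_{1i}$ gives (3).

Finally, Khashin and Mazurovski\u{\i} proved that two horizontal arrangements are
rigidly isotopic if they satisfy (3) with $\kappa=1$; see \cite[Theorem~3.2]{KM},
and also \cite{BG}. The mirror image of a horizontal arrangement is horizontal,
and has the opposite linking numbers. This gives the last assertion.
\end{proof}

\end{document}
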